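# A finite-sample Stone theorem and the price of adaptation in location estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** How well can the centre of an unknown symmetric distribution be estimated from $n$ samples? We give a locally minimax answer for every continuous symmetric law: it is the two-point testing rate of the hardest law that agrees with the truth on every interval, up to sampling error. We also prove a non-asymptotic form of Stone's theorem with the sharp constant, and give an explicit formula for the resulting rate. These results determine, up to logarithms, the price of adaptation in the setting of Compton and Valiant. In sample size, it is $n^{1/6}$ for symmetric unimodal laws and $\min(\sqrt k,n^{1/6})$ for mixtures of $k$ centred log-concave laws. Finally, we answer in the negative their question about mixtures whose components have different centres.

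## 1. Introduction

We observe $X_1,\dots,X_n$ i.i.d. from $F_\mu$. Here $F$ is an unknown law symmetric about $0$, and $F_t$ is its translate by $t$. The goal is to estimate $\mu$. Write
$$h^2(P,Q)=1-\int\sqrt{dP\,dQ},\qquad \omega_F(s)=\sup\{|t|:h^2(F,F_t)\le s\}.$$
By Le Cam's two-point argument, an error of order $\omega_F(1/n)$ is unavoidable even when $F$ is known. The Fisher information is $I(G)=4\int((\sqrt g)')^2$ if $G$ has a density $g$ with $\sqrt g$ locally absolutely continuous, and $I(G)=\infty$ otherwise.

A symmetric law is *unimodal* if it has a density that is nonincreasing on $(0,\infty)$. It is a *$k$-mixture* if it is a mixture of $k$ log-concave densities, each symmetric about $0$. Throughout, $n\ge2$, $0<\delta<1/4$ and $L=\log(n/\delta)$. The letters $c,C$ denote positive universal constants. Estimators may be randomized.

### Previous results

- Stone [St75] showed that for fixed $F$ the asymptotic variance $1/(nI(F))$ is attainable without knowing $F$.
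- Gupta, Lee and Price [GLP23] proved a finite-sample version in terms of the Fisher information of $F$ smoothed by a Gaussian. The smoothing can lose polynomial factors, as it does for the uniform law.
- Compton and Valiant [CV25] attained error $\omega_F(CkL\log^2n/n)$ for $k$-mixtures. For unimodal laws they showed that $\nu\,\omega_F\big(c/(\nu n^{9/10}\sqrt{\log n})\big)$ is unattainable for every $\nu\ge1$, with no matching upper bound. They asked whether their positive result extends to symmetric mixtures whose components have different centres.
- Wang and Gao [WG26] attained $\omega_F(C\log(1/\delta)/n)$ for unimodal laws with monotone hazard rate, which covers $k=1$.
- Compton and Schramm [CS26] extended the mixture bound to regression, again with linear dependence on $k$.

These works leave open what the optimal rate is when the two-point rate cannot be attained.

### New results

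Following [CV25, CL26], define
$$D(P,Q)=\sup_{A\text{ an interval}}\big|\sqrt{P(A)}-\sqrt{Q(A)}\big|,\qquad B(F,\varepsilon)=\{G\text{ symmetric about }0: D(F,G)^2\le\varepsilon\}.$$
For $\varepsilon\asymp L/n$, this ball consists of the laws that agree with $F$ on every interval up to sampling error. Our two benchmarks are
$$\Omega_F(\varepsilon)=\sup_{G\in B(F,\varepsilon)}\omega_G(\varepsilon),\qquad I_\varepsilon(F)=\inf_{G\in B(F,\varepsilon)}I(G).$$
Define $D_0$, $B_0$ and $I^0_\varepsilon$ in the same way, using only half-lines $A$. For a class $\mathcal G$, let $\rho_{n,\delta}(\mathcal G)$ be the infimum of those $r$ for which some $n$-sample estimator has $\Pr(|\hat\mu-\mu|>r)\le\delta$ for all shapes in $\mathcal G$ and all $\mu$.

**Theorem 1 (all continuous symmetric laws).** Let $\varepsilon=CL/n$. There is an estimator, depending only on $n$ and $\delta$, such that for every atomless symmetric $F$ and every $\mu$, with probability at least $1-\delta$,
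$$|\hat\mu-\mu|\le\Omega_F(\varepsilon).$$
Conversely, if $\delta\le1/n$ and $\varepsilon\le1/2$, then $\rho_{\lfloor cn\rfloor,\delta}(B(F,\varepsilon))\ge\Omega_F(\varepsilon)/2$.

Thus one estimator is locally minimax at every such $F$, up to constant factors in error and sample size. The next theorem gives the sharp constant and covers every confidence level.

**Theorem 2 (finite-sample Stone theorem).** Let $0<\eta\le1$ and $\varepsilon=CL/(\eta^3n)$. There is an estimator, depending only on $n,\delta,\eta$, such that for every symmetric unimodal $F$ and every $\mu$, with probability at least $1-\delta$,
$$|\hat\mu-\mu|\le(1+\eta)\sqrt{\frac{2\log(2/\delta)}{n\,I_\varepsilon(F)}}.$$
For every symmetric $F$, the same estimator satisfies this bound with $I^0_\varepsilon(F)$ in place of $I_\varepsilon(F)$. Conversely, if $\varepsilon\le1$, then
$$\rho_{n,\delta}(B(F,\varepsilon))\ge\sqrt{\frac{\log(1/(4\delta))}{2nI_\varepsilon(F)}},$$
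and likewise for $B_0$ and $I^0_\varepsilon$.

Fisher information is weakly lower semicontinuous [Hu64], so $I_\varepsilon(F)$ and $I_\varepsilon^0(F)$ increase to $I(F)$ as $\varepsilon\downarrow0$. The bound therefore tends to the sub-Gaussian bound with Stone's variance. The Gaussian case shows that the constant $\sqrt2$ cannot be lowered. No moments, smoothness or finite information are assumed.

The quantity $I_\varepsilon$ has an explicit description. For an interval $J=(a,b]$ with left and right halves $J^-,J^+$, call $J$ *$\varepsilon$-steep* for $F$ if $|\sqrt{F(J^-)}-\sqrt{F(J^+)}|\ge\sqrt\varepsilon$. Let
$$S_F(\varepsilon)=\sup\Big\{\sum_j|J_j|^{-2}: J_j\text{ disjoint and }\varepsilon\text{-steep}\Big\}.$$

**Theorem 3 (explicit rate).**

(a) For atomless symmetric $F$ and $0<\varepsilon<1$,
$$I_\varepsilon(F)\ge16\varepsilon S_F(9\varepsilon),\qquad I_{C\varepsilon}(F)\le C\varepsilon S_F(\varepsilon).$$

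(b) For unimodal $F$, the bound of Theorem 2 with $\eta=1$ is attained, up to constants, with polynomially many arithmetic operations.

So at $\delta=1/n$, the rate for a unimodal law is $(\sum_j|J_j|^{-2})^{-1/2}$. Informally, each visible slope locates $\mu$ to within its own width, and these measurements combine by inverse-variance weighting.

**Theorem 4 (the price of adaptation).**

(a) With probability at least $1-\delta$, the estimator of Theorem 2 (with $\eta=1$) or of Theorem 3(b) satisfies
$$|\hat\mu-\mu|\le\omega_F\big(C(L/n)^{5/6}\big)\quad\text{if $F$ is symmetric unimodal},$$
$$|\hat\mu-\mu|\le\omega_F\big(C\sqrt k\,L\log n/n\big)\quad\text{if $F$ is a $k$-mixture}.$$

(b) Let $1\le k\le n^{1/3}$ and $\nu\ge1$. For every estimator there are a $(k+1)$-mixture $F$ and a centre $\mu$ such that, with probability at least $1/3$,
$$|\hat\mu-\mu|>\nu\,\omega_F\big(c\sqrt k/(\nu n)\big).$$

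Taking $k=\lfloor n^{1/3}\rfloor$ in (b) shows that the exponent $5/6$ is optimal.

**Theorem 5 (different centres).** For all large $n$ and every estimator, there are a centre $\mu$ and a law $F$ with density
$$\sum_{i=1}^2\tfrac{w_i}2\big(p_i(x-\Delta_i)+p_i(x+\Delta_i)\big),\qquad p_1,p_2\text{ symmetric and log-concave},$$
such that, with probability at least $1/3$,
$$|\hat\mu-\mu|\ge c\,n^{1/42}\,\omega_F(c\,n^{-41/42})>0.$$

This answers the question of [CV25, §6] in the negative. Finally, the radius of our neighbourhoods cannot be reduced by more than a constant factor.

**Proposition 6.** For large $n$ there is a $2$-mixture $F$ with the following properties. At $\varepsilon=c\log n/n$, both $\Omega_F(\varepsilon)$ and $(nI_\varepsilon(F))^{-1/2}$ are $O(\log n/n)$. Yet every estimator, even one that knows $F$, errs by at least $n^{-3/4}/2$ with probability at least $1/2$ for some $\mu$.

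**Scope.** The two parts of Theorem 4 differ by logarithms. On the class treated in [WG26], their bound is sharper than Theorem 4(a) by logarithms. We claim computational efficiency only in Theorem 3(b).

**Sources of ideas.** Theorem 1 uses the Le Cam–Birgé tournament. Theorem 2 uses Huber's least favourable score [Hu64] on a data-dependent neighbourhood. Minimizing a functional over such a neighbourhood is Donoho's method for one-sided confidence bounds [Do88]. The pilot estimate is the interval symmetry test of [CV25], and refining a pilot with an odd estimated score is classical [St75, GLP23]. Theorem 4(b) uses random staircases, as [CV25] does, but compares two mixtures directly.

## 2. Preliminaries

Let $R_\theta$ denote reflection about $\theta$. For symmetric $G$ we have $R_\theta G_t=G_{2\theta-t}$. As is customary, we do not discuss the measurability of choices made from the first part of a split sample.

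**(F1)** $D$ and $D_0$ are metrics, invariant under translations and reflections, and $D_0\le D\le\sqrt2\,h$. Their squares are jointly convex, because $(\sqrt x-\sqrt y)^2$ is. Hence their balls are convex, and convolution with a fixed law does not increase them.

**(F2)** $D_0(F,F_t)$ is nondecreasing in $|t|$. If $F$ is symmetric unimodal, so is $D(F,F_t)$.

The first claim is immediate. For the second, fix $l$ and put $p(x)=\sqrt{F([x-l,x+l])}$. This function is even and nonincreasing on $[0,\infty)$. If $0\le s\le t$ and $y=\min(|x|,|x+s|)$, then $|p(x)-p(x+s)|\le p(y)-p(y+t)\le D(F,F_t)$. Unbounded intervals follow by taking limits.

**(F3)** The empirical law $\hat P$ of $m$ samples from any $P$ satisfies $D(\hat P,P)^2\le C\log(2m/\delta)/m$ with probability at least $1-\delta$. This is the relative Vapnik–Chervonenkis inequality; see [CV25, §2.3] or [CL26].

**(F4)** Let $\mathcal P,\mathcal Q$ be convex sets of absolutely continuous laws, and let $h(\mathcal P,\mathcal Q)$ be the infimum of the distances between their members. There is a test on $m$ samples whose two error probabilities are at most $e^{-mh^2(\mathcal P,\mathcal Q)}$, uniformly over both sets [LC86, Ch. 16; Bi84].

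**(F5)** Let $I(G)<\infty$ and $v=\sqrt g$. Minkowski's inequality gives $h^2(G,G_t)\le t^2I(G)/8$. For $A=[a,b]$ and $t>0$ it also gives
$$\big|\sqrt{G(A)}-\sqrt{G(A+t)}\big|\le\|v-v(\cdot+t)\|_{L^2(A)}\le t\Big(\int_a^{b+t}v'^2\Big)^{1/2}.$$

**The converses in Theorems 1 and 2.** Le Cam's inequality [Ts09, Ch. 2] says that any estimator using $m$ samples from $G_\mu$ has
$$\max_{\mu\in\{0,t\}}\Pr(|\hat\mu-\mu|\ge|t|/2)\ge\tfrac14\big(1-h^2(G,G_t)\big)^{2m}\ge\tfrac14e^{-4mh^2(G,G_t)},$$
where the last step requires $h^2\le1/2$.

For Theorem 1, take $G\in B(F,\varepsilon)$ and $t$ with $h^2(G,G_t)\le\varepsilon\le2C\log(1/\delta)/n$. For $m\le n/(16C)$ the bound is at least $\sqrt\delta/4$. This exceeds $\delta$, because $\varepsilon\le1/2$ forces $n>16$.

For Theorem 2, take $G$ in the ball and $t=2r$, where $2nr^2I(G)<\log(1/(4\delta))$. By (F5) the bound exceeds $\delta$.

## 3. Proof of Theorem 1

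Put $P=F_\mu$, $m=\lfloor n/2\rfloor$, $N=\lceil n/\delta\rceil$, $\gamma^2=C_1L/n$ with $C_1$ large, and $\varepsilon=100\gamma^2$. We may assume $\varepsilon<1$, since otherwise $\Omega:=\Omega_F(\varepsilon)$ is infinite. Let $\hat P$ be the empirical law of the first $m$ observations.

**The estimator.**

1. Let $J$ be a shortest closed interval with $\hat P(J)\ge9\gamma^2$. Let $z$ be its midpoint and $s$ its length. Almost surely $s>0$.
2. The candidates are the points $(X_i+z)/2+js/(4N)$, for $i\le m$ and integers $|j|\le N$.
3. For a candidate $\theta$, let $\mathcal C_\theta$ be the convex set of absolutely continuous laws $Q$ that are symmetric about $\theta$ and satisfy $D(Q,\hat P)\le5\gamma$. Discard $\theta$ if this set is empty.
4. Add independent noise with law $U=\mathrm{Unif}[-s/2,s/2]$ to the next $m$ observations. On these data, run the test (F4) between $\mathcal C_\theta$ and $\mathcal C_{\theta'}$ for every pair of candidates.
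5. The *radius* of a candidate is its largest distance to a candidate that beats it, or $0$ if none does. Output a candidate of least radius, or $0$ if no candidate remains.

Condition on the event $D(\hat P,P)\le\gamma$, which has probability at least $1-\delta/2$.

**There is a good candidate.** Every interval shorter than $s$ has $P$-mass at most $16\gamma^2$. So $|P(A)-P_t(A)|\le16\gamma^2$ for every interval $A$ and every $|t|<s$. Hence
$$D(P,P_t)\le4\gamma\qquad(|t|<s).\tag{1}$$
By symmetry, $\sqrt{\hat P(R_\mu J)}\ge\sqrt{\hat P(J)}-2\gamma>0$. Thus some $X_i$ lies in $R_\mu J$, and then $|(X_i+z)/2-\mu|\le s/4$. So some candidate $\theta^*$ has $|\theta^*-\mu|\le s/(4N)$.

Let $P^*=(F*U)_{\theta^*}$. This is a mixture of laws $P_t$ with $|t|<s$. By (1) and convexity, $P^*\in\mathcal C_{\theta^*}$, and likewise $F*U\in B(F,\varepsilon)$.

A shift by $t$ moves $F*U$ by at most $|t|/s$ in total variation, and hence in $h^2$. Since $1/(2N)\le\varepsilon$, this gives
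$$|\theta^*-\mu|\le\Omega/2.\tag{2}$$
It also shows that the law of the noisy sample is within $m/(4N)\le\delta/4$ of $(P^*)^{\otimes m}$ in total variation.

**Distant candidates are separated.** Suppose $Q\in\mathcal C_{\theta^*}$ and $Q'\in\mathcal C_\theta$ satisfy $h(Q,Q')<\gamma$. Since $R_\theta Q'=Q'$,
$$h(Q,R_\theta Q)\le h(Q,Q')+h(R_\theta Q',R_\theta Q)<2\gamma.$$
Write $Q=G_{\theta^*}$ with $G$ symmetric about $0$. The display gives $h^2(G,G_{2(\theta-\theta^*)})\le\varepsilon$. Moreover,
$$D(G,F)\le D(Q,\hat P)+D(\hat P,P)+D(P,F_{\theta^*})\le10\gamma.$$
So $G\in B(F,\varepsilon)$, and therefore $|\theta-\theta^*|\le\Omega/2$.

**Conclusion.** Under $P^*$, a candidate farther than $\Omega/2$ from $\theta^*$ beats $\theta^*$ with probability at most $e^{-m\gamma^2}$. There are at most $m(2N+1)$ candidates, so for large $C_1$ these probabilities sum to at most $\delta/4$.

Thus, with overall probability at least $1-\delta$, the radius of $\theta^*$ is at most $\Omega/2$, and so is the radius of $\hat\mu$. If these two candidates differ, one beats the other. Hence $|\hat\mu-\theta^*|\le\Omega/2$, and (2) completes the proof. ∎

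## 4. Proof of Theorem 2

The idea is that a neighbourhood built from the first part of the data contains shifted copies of the *empirical* law of the second part. Huber's saddle-point inequality then bounds the slope of the estimating equation directly, with no linearization error.

We may assume $\varepsilon<1$, since otherwise $I_\varepsilon=I^0_\varepsilon=0$. Put $P=F_\mu$ and $\alpha=\eta/10$. Split the sample into parts of sizes $m=\lceil\alpha n\rceil$ and $n'=n-m\ge(1-2\alpha)n$, with empirical laws $\hat P$ and $\check P$. Put $\gamma^2=C_1L/(\alpha n)$. By (F3), the event
$$\mathcal E=\{D(\hat P,P)\le\gamma,\ D(\check P,P)\le\gamma\}$$
has probability at least $1-\delta/n$. Choose $C$ so that $\varepsilon\ge64\gamma^2/\alpha^2$. In the analysis only, let $d=D$ if $F$ is unimodal and $d=D_0$ otherwise.

**Step 1: a pilot interval.** Let
$$\Theta=\{\theta:D(\hat P,R_\theta\hat P)\le2\gamma\}.$$
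This set is bounded because $2\gamma<1$, and on $\mathcal E$ it contains $\mu$. If it is empty, output $0$. If it is a single point, output that point. Otherwise let $T=[\inf\Theta,\sup\Theta]$, of length $W>0$.

On $\mathcal E$, each $\theta\in\Theta$ satisfies $D(F,F_{2(\theta-\mu)})=D(P,R_\theta P)\le4\gamma$. Also $\sup_{\theta\in\Theta}2|\theta-\mu|\ge W$. By (F2), $d(F,F_t)\le4\gamma$ for $|t|<W$. The triangle inequality then gives
$$d(F,F_t)\le4\gamma(1+|t|/W)\qquad\text{for all }t.\tag{3}$$

**Step 2: a convex set of smooth laws.** Let $\kappa(x)=e^{-|x|/a}/(2a)$ with $a=W/\alpha$. Write $Q^s=(Q+R_0Q)/2$, and define
$$\mathcal Q=\{Q:D(Q,\hat P_{-\theta})\le2\gamma\text{ for some }\theta\in T\},\qquad\mathcal K=\operatorname{conv}\{Q^s*\kappa:Q\in\mathcal Q\}.$$
Both sets depend only on the first part of the sample.

On $\mathcal E$ we have $\check P_{-\theta}\in\mathcal Q$ for every $\theta\in T$. By (3), every $Q\in\mathcal Q$ satisfies
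$$d(Q,F)\le11\gamma.\tag{4}$$
By (F1) and (3),
$$d(Q^s*\kappa,F)\le11\gamma+\Big(\int d(F_t,F)^2\kappa(t)\,dt\Big)^{1/2}\le11\gamma+4\gamma\big(1+\sqrt2/\alpha\big)\le8\gamma/\alpha.$$
By convexity, $d(G,F)^2\le\varepsilon$ for all $G\in\mathcal K$. So $I_*:=\inf_{\mathcal K}I$ is at least $I_\varepsilon(F)$ in the unimodal case, and at least $I^0_\varepsilon(F)$ in general. We may assume $I_*>0$.

**Step 3: the score.** Each density $g\in\mathcal K$ is even and positive, with $|g'|\le g/a$. For odd $\psi$ with $\|\psi\|_\infty\le1/a$, put
$$\Lambda(\psi,g)=-2\int\psi g'-\int\psi^2g.$$
The maximum over $\psi$ equals $I(g)$ and is attained at $\psi=-g'/g$.

These functions $\psi$ form a weak-\* compact convex subset of $L^\infty$. The map $\Lambda$ is affine in $g$. It is concave and weak-\* upper semicontinuous in $\psi$, because $\int\psi^2g=\sup_{\zeta\in L^\infty}\int(2\psi\zeta-\zeta^2)g$. By Fan's minimax theorem [Fa53], a single $\psi$ satisfies $\Lambda(\psi,g)\ge I_*$ for all $g\in\mathcal K$.

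Let $\varphi=\psi*\kappa$. This function is odd and $C^1$, and $\varphi^2\le\psi^2*\kappa$. Take $g=Q^s*\kappa$ and use Fubini's theorem and the evenness of $\varphi'$ and $\psi^2*\kappa$. We obtain
$$2\int\varphi'\,dQ\ge I_*+\int(\psi^2*\kappa)\,dQ\qquad(Q\in\mathcal Q).\tag{5}$$

**Step 4: the estimator.** Define
$$\Psi(\theta)=\int\varphi(x-\theta)\,d\check P(x),\qquad V(\theta)=\int(\psi^2*\kappa)(x-\theta)\,d\check P(x),$$
and let $\hat\mu$ minimize $|\Psi|$ on $T$.

Work on $\mathcal E$. Since $\kappa(x+t)\ge e^{-|t|/a}\kappa(x)$, we have $V(\theta)\ge e^{-\alpha}V(\mu)$ on $T$. Applying (5) to $Q=\check P_{-\theta}$ gives, for every $\theta\in T$,
$$-\Psi'(\theta)\ge b:=\tfrac12\big(I_*+e^{-\alpha}V(\mu)\big)\ge\sqrt{e^{-\alpha}I_*V(\mu)}.$$
So $\Psi$ is strictly decreasing on $T$, and $\Psi(\hat\mu)$ lies between $0$ and $\Psi(\mu)$. Hence $|\hat\mu-\mu|\le|\Psi(\mu)|/b$.

Now condition on the first part of the sample and on the values $|X_i-\mu|$ in the second. The terms $\varphi(X_i-\mu)$ have independent symmetric signs. By Hoeffding's inequality, except with probability $\delta'=\delta(1-1/n)$,
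$$\Psi(\mu)^2\le\frac{2\log(2/\delta')}{n'}\int\varphi^2(x-\mu)\,d\check P(x).\tag{6}$$
The integral is at most $V(\mu)$. Therefore, with probability at least $1-\delta$,
$$|\hat\mu-\mu|^2\le\frac{2e^\alpha\log(2/\delta')}{n'I_*}\le\frac{e^\alpha(1+\alpha)}{1-2\alpha}\cdot\frac{2\log(2/\delta)}{nI_*}.$$
Here we used $\alpha n\ge1$, which follows from $\varepsilon<1$. The first factor is at most $(1+\eta)^2$. ∎

## 5. Proof of Theorem 3

### Part (a)

Let $G\in B(F,\varepsilon)$ have finite information, with $v=\sqrt g$. An interval $J$ that is $9\varepsilon$-steep for $F$ is $\varepsilon$-steep for $G$. By (F5), $\int_Jv'^2\ge4\varepsilon/|J|^2$. Summing over disjoint intervals proves the first inequality.

For the second, assume $S=S_F(\varepsilon)<\infty$, and write "steep" for $\varepsilon$-steep. Steep intervals exist because $\varepsilon<1$, and each has length at least $S^{-1/2}$.

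**Cells.** Call a dyadic interval *calm* if its concentric triple contains no steep interval. The maximal calm intervals, which we call *cells*, form a locally finite partition of $\mathbb R$ that is symmetric up to endpoints. Adjacent cells differ in length by a factor of at most $2$. Otherwise the triple of the smaller cell's parent would lie inside the triple of the larger cell, and that parent would be calm.

We claim that
$$\sum_{\text{cells }J}|J|^{-2}\le CS.\tag{7}$$
The parent of a cell $J$ is not calm. So there is a steep interval $K_J$, of length at most $6|J|$, lying within distance $3|J|$ of $J$. Given finitely many cells, scan the $K_J$ in order of increasing length, and keep each one that is disjoint from those already kept. Every $J$ is then within distance $3|J|$ of a kept interval $K$ with $|K|\le6|J|$. For a fixed $K$ there are $O(1)$ such cells of each dyadic length, so together they contribute $O(|K|^{-2})$. This proves (7).

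**$F$ is nearly uniform on each cell.** Put $v_A=\sqrt{F(A)/|A|}$. If $A$ is not steep, then $|v_{A^-}-v_{A^+}|\le\sqrt{2\varepsilon/|A|}$, and $v_A$ lies between these two values. Summing a geometric series gives, for dyadic $A$ inside a cell $J$,
$$\big|\sqrt{F(A)}-v_J\sqrt{|A|}\big|\le C\sqrt\varepsilon.\tag{8}$$
For adjacent cells $J,J'$, compare their abutting subintervals of length $\min(|J|,|J'|)$, whose union is not steep. This gives $|v_J-v_{J'}|\le C\sqrt{\varepsilon/|J|}$.

The bound (8) extends to every interval $A\subset J$. This is trivial if $F(J)\le\varepsilon$. Otherwise choose the dyadic length $l$ with $\varepsilon<v_J^2l\le2\varepsilon$. Split $A$ into dyadic intervals of length at least $l$, with at most two of each length, and at most two remainders, each inside a dyadic interval of length $l$. Applying (8) to these dyadic intervals gives
$$\big|F(A)-v_J^2|A|\big|\le C\big(v_J\sqrt{\varepsilon|A|}+\varepsilon\big),$$
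which implies (8) for $A$.

**A smooth neighbour.** At the common endpoint of cells $J,J'$, set $v=\min(v_J,v_{J'})$. On each cell, interpolate linearly, and then add a tent of the height $b_J\ge0$ that makes $\int_Jv^2=F(J)$. The mean of $v$ on $J$ is at most $v_J$, so $b_J\le C\sqrt{\varepsilon/|J|}$. Hence, on $J$,
$$|v-v_J|\le C\sqrt{\varepsilon/|J|},\qquad|v'|\le C\sqrt\varepsilon\,|J|^{-3/2}.$$
The law $G$ with density $v^2$ is symmetric, and $I(G)\le C\varepsilon S$ by (7).

Any interval consists of whole cells, to which $F$ and $G$ give equal mass, and at most two partial cells, on which both laws satisfy (8). Since $(\sqrt{\sum x_i}-\sqrt{\sum y_i})^2\le\sum(\sqrt{x_i}-\sqrt{y_i})^2$, we get $D(F,G)^2\le C\varepsilon$. ∎

### Part (b)

Use the estimator of Section 4 with $\eta=1$ and the following explicit $\varphi$. Pick $\theta_0\in T$, and put $\hat F=(\hat P_{-\theta_0})^s$ and $\beta=22\gamma$. On $\mathcal E$, (4) gives $D(\hat F,F)\le\beta/2$. It also shows that every $\check P_{-\theta}$ with $\theta\in T$, and its reflection, is within $\beta$ of $\hat F$.

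Greedily choose disjoint intervals $J_j$ that are $16\beta^2$-steep for $\hat F$, each of length at most twice the infimum available at that stage. Every such steep interval $J$ meets a chosen interval of length at most $2|J|$. Each chosen interval serves in this way for at most four disjoint intervals $J$. Hence
$$\hat S:=\sum_j|J_j|^{-2}\ge S_{\hat F}(16\beta^2)/16\ge S_F(25\beta^2)/16.$$
Let $\sigma_j$ be the sign of $\hat F(J_j^-)-\hat F(J_j^+)$, and define
$$\varphi_0(x)=\sum_j\frac{\sigma_j\operatorname{dist}(x,J_j^c)}{|J_j|^2\sqrt{\hat F(J_j)}},\qquad\varphi(x)=\varphi_0(x)-\varphi_0(-x).$$
If $D(Q,\hat F)\le\beta$, then
$$\sigma_j\Big(\sqrt{Q(J_j^-)}-\sqrt{Q(J_j^+)}\Big)\ge2\beta,\qquad\tfrac34\le\sqrt{Q(J_j)/\hat F(J_j)}\le\tfrac54.$$
So $\int\varphi_0'\,dQ\ge\beta\hat S$, using left derivatives, and $\int\varphi_0^2\,dQ\le\hat S$.

Thus $-\Psi'\ge2\beta\hat S$ almost everywhere on $T$, and the integral in (6) is at most $4\hat S$. As in Step 4, and then by part (a),
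$$|\hat\mu-\mu|^2\le\frac{C\log(2/\delta)}{n\beta^2\hat S}\le\frac{C\log(2/\delta)}{nI_{C\beta^2}(F)}.$$

It remains to count operations. Membership in $\Theta$ is constant between consecutive averages $(X_i+X_j)/2$. The greedy procedure has at most $2m$ rounds, since each chosen interval contains an atom of $\hat F$. In each round, steepness and disjointness are constant on the faces of an arrangement of $O(n)$ lines in the plane of endpoints. Finally, $\Psi$ is piecewise linear with $O(n^2)$ pieces. ∎

## 6. Proof of Theorem 4(a)

Both estimators have error at most $\sqrt{\varepsilon/I_\varepsilon(F)}$ for $\varepsilon=CL/n$ with $C$ large. The claim is trivial if $\varepsilon\ge1/2$, so it suffices to prove the following lemma.

**Lemma 7.** Let $F$ be symmetric unimodal, $0<\varepsilon<1/2$, and $\Delta>0$ with $\Delta^2I_\varepsilon(F)\le\varepsilon$. Then $h^2(F,F_\Delta)\le C\varepsilon^{5/6}$. If $F$ is a $k$-mixture, then also $h^2(F,F_\Delta)\le C\sqrt k\,\varepsilon\log(1/\varepsilon)$.

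*Proof.* Choose $G\in B(F,\varepsilon)$ with $\Delta^2I(G)\le4\varepsilon$. Let $E$ be the measure with density $((\sqrt g)')^2$, so that $E(\mathbb R)\le\varepsilon/\Delta^2$. Put $u=\sqrt f$ and $r(x)=u(x)-u(x+\Delta)$. By symmetry and monotonicity,
$$h^2(F,F_\Delta)=\int_{-\Delta/2}^\infty r^2\le2\int_0^\infty r^2.$$
For $0<a<b$, telescoping gives
$$\int_a^br\le\Delta\big(u(a)-u(b+\Delta)\big),\qquad\int_a^br^2\le\Delta\big(u(a)-u(b+\Delta)\big)^2.\tag{9}$$
By (F5), for $A=[a,b]$ and $t>0$,
$$\big|\sqrt{F(A)}-\sqrt{F(A+t)}\big|\le2\sqrt\varepsilon+t\sqrt{E([a,b+t])}.\tag{10}$$
Compare $[a-l,a]$ with $[b,b+l]$ and use monotonicity. For $0<l\le a<b$ this gives
$$\sqrt l\,\big(u(a)-u(b)\big)\le2\sqrt\varepsilon+(b-a+l)\sqrt{E([a-l,b+l])}.\tag{11}$$
Applying (10) to $[0,\infty)$ with $t=\Delta$ gives
$$\Delta u(\Delta)^2\le F([0,\Delta])\le5\sqrt\varepsilon.\tag{12}$$
Fix $\lambda\ge1$ and cut $[0,\infty)$ into blocks of length $w=\lambda\Delta$.

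**The first block.** By (11), $u(t)-u(2t)\le2\sqrt{\varepsilon/t}+2\sqrt{t\varepsilon}/\Delta$. Sum this over $t=2^i\Delta<2w$ with $i\ge0$, and use (9). The result is $\int_\Delta^wr^2\le C\lambda\varepsilon$.

Next let $b=u(2\Delta)$. For $0<t\le\Delta$, (10) gives
$$\sqrt t\,u(t)\le\sqrt{F([0,t])}\le b\sqrt t+4\sqrt\varepsilon,$$
so $r(t)^2\le16\varepsilon/t$. For $t_0=\min(\Delta,\varepsilon/b^2)$ we have $\int_0^{t_0}r^2\le F([0,t_0])\le25\varepsilon$. Also $\Delta/t_0\le1/\varepsilon$, since $\Delta b^2\le1$. Altogether,
$$\int_0^wr^2\le C\varepsilon\big(\lambda+\log(1/\varepsilon)\big).\tag{13}$$

**The other blocks.** For $j\ge1$, put $x_j=\sqrt\Delta\,\big(u(jw)-u((j+2)w)\big)$. By (9), the block $[jw,(j+1)w]$ contributes at most $x_j^2$. Put $y_j^2=9\Delta w\,E([(j-1)w,(j+3)w])$. By (11) and (12),
$$x_j\le2\sqrt{\varepsilon/\lambda}+y_j,\qquad\sum_jy_j^2\le36\lambda\varepsilon,\qquad\sum_jx_j\le2\sqrt\Delta\,u(\Delta)\le5\varepsilon^{1/4}.\tag{14}$$
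The first inequality implies $x_j^2\le4x_j\sqrt{\varepsilon/\lambda}+4y_j^2$. Hence
$$h^2(F,F_\Delta)\le C\big(\varepsilon^{3/4}\lambda^{-1/2}+\lambda\varepsilon+\varepsilon\log(1/\varepsilon)\big).$$
Taking $\lambda=\varepsilon^{-1/6}$ proves the first claim.

**Mixtures.** Let $f=\sum_{i\le k}\pi_ip_i$. We use a decomposition similar to that of [CV25, §2.2]. Define $t_i$ by $\int_{t_i}^\infty p_i=\varepsilon$. Log-concave laws have nondecreasing hazard rate, so $p_i\ge2\varepsilon p_i(0)$ on $[0,t_i)$. On that interval, $q_i(x)=1-p_i(x+\Delta)/p_i(x)$ is nondecreasing with values in $[0,1]$. Put
$$f_1(x)=\sum_{i:\,x<t_i}\pi_ip_i(x),\qquad N(x)=\sum_{i:\,x<t_i,\ q_i(x)\ge\sqrt\varepsilon}\pi_ip_i(x)q_i(x).$$
Then $\int_0^\infty(f-f_1)\le\varepsilon$, and $N\le f-f(\cdot+\Delta)\le N+\sqrt\varepsilon f+(f-f_1)$. So where $f>0$, the function $z=N/u$ satisfies
$$z/2\le r\le z+\sqrt\varepsilon\,u+\sqrt{f-f_1}.\tag{15}$$

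Cut $(0,\infty)$ into $M\le Ck\log(1/\varepsilon)$ intervals, on each of which both index sets are constant and every $p_i$ and $q_i$ appearing in the sums varies by a factor of at most $2$. On such an interval let $m=\inf f_1$. If $m>0$, call the subinterval where $f\le4m$ a *regular piece*.

Outside the regular pieces, $r^2\le f\le2(f-f_1)$, which contributes at most $2\varepsilon$. On a regular piece, $z$ varies by a factor of at most $8$.

Consider a regular piece $A=[a,a+4l]$ with $l\ge w$. By (15), (9) and (11),
$$\sup_Az\le\frac{16}l\int_{a+l}^{a+2l}r\le\frac{16\Delta}{l^{3/2}}\big(2\sqrt\varepsilon+3l\sqrt{E(A)}\big).$$
So $\int_Az^2\le C(\varepsilon/\lambda^2+\Delta^2E(A))$. By (15), these long pieces contribute at most $C(M\varepsilon/\lambda^2+\varepsilon)$ in total.

The remaining regular pieces meet at most $6M$ blocks. By (13) and (14), they contribute at most $C\varepsilon(M/\lambda+\lambda+\log(1/\varepsilon))$. Taking $\lambda=\sqrt M$ proves the second claim. ∎

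## 7. Proof of Theorem 4(b)

Put $\ell=k^2/n$, so that $k\ell\le1$. Put $\Delta=c_0\ell/\sqrt k$ for a small constant $c_0\le1/3$. Independently for $j=1,\dots,k$, draw $a_j$ uniformly from the middle third of $((j-1)\ell,j\ell)$. Define
$$f_0(x)=\min(1,e^{2-|x|}),\qquad f_a(x)=f_0(x)+\frac1k\sum_{j=1}^k\mathbf 1\{|x|\le a_j\}.$$
Then $6\le\int f_a\le8$, and the normalized law $F^a$ is a $(k+1)$-mixture.

**The two-point rate.** For $0<t\le\ell/3$, the $k$ intervals $(a_j-t,a_j)$ show that $h^2(F^a,F^a_t)\ge t/(128k)$. This distance is nondecreasing in $t\ge0$, because $\sqrt{f_a}$ is a mixture of indicators of centred intervals. So, for $c$ small compared with $c_0$,
$$\nu\,\omega_{F^a}\big(c\sqrt k/(\nu n)\big)\le128c\,k^{3/2}/n<\Delta/2.\tag{16}$$

**Poissonization.** For $\theta\in\{0,\Delta\}$, let $M_\theta$ be the law of a Poisson process with intensity $nf_a(x-\theta)$, averaged over $a$. We will show that
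$$h^2(M_0,M_\Delta)\le Cc_0^2.\tag{17}$$
This suffices. For small $c_0$ it gives $\mathrm{TV}(M_0,M_\Delta)\le0.1$. The process has at least $n$ points with probability at least $0.95$, and $n$ randomly chosen points are then i.i.d. from $F^a_\theta$. Suppose an estimator had error below $\Delta/2$ with probability above $2/3$ for all $a$ and $\theta$. It would give a test whose two errors sum to at most $2/3+0.1<0.9$, which is impossible. Together with (16), this proves the theorem.

On the window $A_j=\{(j-1)\ell\le|x|<j\ell\}$, the intensity depends on $a$ only through $a_j$. Outside the windows it equals $nf_0(x-\theta)$. So $M_\theta$ is a product over these $k+1$ regions, and $h^2$ is subadditive over products. The outer region contributes at most $Cn\Delta^2\le Cc_0^2$. It remains to show that each window contributes at most $C\Delta^2/\ell^2=Cc_0^2/k$.

**One window.** Fix $A=A_j$, of measure $2\ell$, and now write $a$ for $a_j$. The intensity on $A$ is
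$$\lambda_{\theta,a}(x)=nH+(n/k)\mathbf 1\{|x-\theta|\le a\},\qquad H=2-j/k,$$
which takes values in $[n,2n]$. As the reference law, take the Poisson process whose intensity is the geometric mean $\bar\lambda=\exp(\mathbb E_a\log\lambda_{0,a})$. The likelihood ratios are
$$Z_{\theta,a}=e^{-\int_A(\lambda_{\theta,a}-\bar\lambda)}\prod_i\frac{\lambda_{\theta,a}(x_i)}{\bar\lambda(x_i)},\qquad Z_\theta=\mathbb E_aZ_{\theta,a}.$$
We have $|\lambda_{\theta,a}-\bar\lambda|\le n/k$. The inequality $\log y\ge(y-1)-(y-1)^2$ for $y\ge1/2$ then gives $\mathbb E_a\lambda_{0,a}-\bar\lambda\le n/k^2=1/\ell$. By Jensen's inequality and the choice of $\bar\lambda$, for every point configuration,
$$Z_0\ge\exp(\mathbb E_a\log Z_{0,a})=\exp\Big(-\int_A(\mathbb E_a\lambda_{0,a}-\bar\lambda)\Big)\ge e^{-2}.$$
So the window contributes at most $e^2\,\mathbb E_{\rm ref}(Z_0-Z_\Delta)^2$.

Let $a'$ be an independent copy of $a$. The exponential formula for Poisson processes gives
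$$\mathbb E_{\rm ref}[Z_{s,a}Z_{t,a'}]=e^{\Phi_{st}},\qquad\Phi_{st}=\int_A\frac{(\lambda_{s,a}-\bar\lambda)(\lambda_{t,a'}-\bar\lambda)}{\bar\lambda}.$$
For $s,t\in\{0,\Delta\}$ we have $|\Phi_{st}|\le2$ and $|\Phi_{st}-\Phi_{00}|\le4\Delta/\ell$. Taylor expansion about $\Phi_{00}$ gives
$$e^{\Phi_{00}}-e^{\Phi_{0\Delta}}-e^{\Phi_{\Delta0}}+e^{\Phi_{\Delta\Delta}}=e^{\Phi_{00}}\int_A\frac{(\lambda_{\Delta,a}-\lambda_{0,a})(\lambda_{\Delta,a'}-\lambda_{0,a'})}{\bar\lambda}+O(\Delta^2/\ell^2).$$
The integral is at most $2\Delta/\ell$ in absolute value. It vanishes unless $|a-a'|<\Delta$, an event of probability at most $6\Delta/\ell$. Averaging over $a$ and $a'$ gives $\mathbb E_{\rm ref}(Z_0-Z_\Delta)^2\le C\Delta^2/\ell^2$. This proves (17). ∎

## 8. Proof of Theorem 5

The construction lets the rising edge of one component cancel the falling edge of another. What remains is a ripple that helps only an estimator that knows it.

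Put $\sigma=n^{-11/21}$, $\alpha=\sqrt\sigma$ and $K=\lceil n^{1/21}\rceil$. Fix a nonzero smooth function $\zeta$, supported in $(0,1)$, with $\int\zeta=0$. For $\xi\in\{\pm1\}^K$ and a small constant $\tau$, let
$$b_\xi(y)=\tau K^{-2}\sum_{j=1}^K\xi_j\zeta(Ky-j+1),\qquad\Gamma_\xi(y)=\min\Big(1,\frac{(1+y)_+}2\Big)+b_\xi(y).$$
The function $b_\xi$ is supported in $(0,1)$, and it and its first two derivatives are $O(\tau)$. So for small $\tau$, the function $\Gamma_\xi$ is nondecreasing and satisfies $\Gamma_\xi\Gamma_\xi''\le\Gamma_\xi'^2$ on $(-1,1)$. It is therefore log-concave.

It follows that $p_\xi(x)=\Gamma_\xi((\tfrac12-|x|)/\sigma)$ is a symmetric log-concave density. So is $q(x)=2\cos^2(\pi x)\mathbf 1\{|x|\le\tfrac12\}$. Let $F^\xi$ have density
$$f_\xi(x)=\tfrac{1-\alpha}2\big(q(x-1)+q(x+1)\big)+\tfrac\alpha2\big(p_\xi(x-\tfrac12)+p_\xi(x+\tfrac12)\big).$$
For $|x|\le1/2$, this equals $\frac\alpha2\big(1+b_\xi(|x|/\sigma)\big)$.

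**The two-point rate.** If $\sigma\le t\le1/4$ and $x\in[0,\sigma]$, then $f_\xi(x+t)=\alpha/2$. Hence
$$h^2(F^\xi,F^\xi_t)\ge c\alpha\sigma\int b_\xi^2\ge c\tau^2\sigma^{3/2}K^{-4}\ge c\tau^2n^{-41/42}.$$
If $t>1/4$, then $F^\xi_t$ puts mass at least $c$ outside the support of $F^\xi$. So, once $\tau$ is fixed, $\omega_{F^\xi}(cn^{-41/42})\le\sigma$ for small $c$. This modulus is positive because translation is continuous in $L^1$.

**Indistinguishability.** Let $f_*$ be the density obtained by replacing $b_\xi$ with $0$. Its second summand is locally constant except where $\big||x|-1\big|\le\sigma$. There its slope is $O(\alpha/\sigma)$, and $f_*\ge1/4$. Hence $I(f_*)\le C(1+\alpha^2/\sigma)\le C$. By (F5), samples of size $n$ from $f_*$ and from its shift by $\Delta=cn^{-1/2}$ are within $0.1$ in total variation.

Write $f_\xi=f_*+\sum_j\xi_j\phi_j$. The functions $\phi_j$ have integral zero and disjoint supports, on which $f_*\ge\alpha/2$. So
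$$s_j:=\int\phi_j^2/f_*\le C\tau^2\alpha\sigma K^{-5}\le C\tau^2n^{-43/42}.$$
For independent uniform $\xi$ and $\xi'$,
$$1+\chi^2\big(\mathbb E_\xi f_\xi^{\otimes n}\,\big\|\,f_*^{\otimes n}\big)=\mathbb E\Big(1+\sum_j\xi_j\xi_j's_j\Big)^n\le\exp\Big(\frac{n^2}2\sum_js_j^2\Big)\le e^{C\tau^4}.$$
For small $\tau$, the mixture is therefore within $0.1$ of $f_*^{\otimes n}$ in total variation. So the mixtures centred at $0$ and at $\Delta$ are within $0.3$ of each other. For some $\xi$ and one of these centres, the error is thus at least $\Delta/2$ with probability at least $0.35$. Since $\Delta=cn^{1/42}\sigma$, the theorem follows. ∎

## 9. Proof of Proposition 6

Let $f(x)\propto e^{-|x|}+\mathbf 1\{|x|\le w\}$, where $w=c_1\log n/n$. For $|t|\le n^{-1/2}$,
$$\mathrm{KL}(F_t\|F)\le\chi^2(F_t\|F)\le C(w+1/n).$$
Apply Fano's inequality to the centres $jn^{-3/4}$, $0\le j\le n^{1/4}$. For small $c_1$ and large $n$, it gives the stated lower bound.

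Put $\varepsilon=w/400$. For large $n$ the interval $(0,2w]$ is $25\varepsilon$-steep. By Theorem 3(a), $I_\varepsilon(F)\ge1/(100w)$.

Finally, if $G\in B(F,\varepsilon)$ and $h^2(G,G_t)\le\varepsilon$, then $D(F,F_t)\le(2+\sqrt2)\sqrt\varepsilon<D(F,F_w)$. By (F2), $|t|<w$. Hence $\Omega_F(\varepsilon)\le w$. ∎
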